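\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\Hm}{\mathscr H}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title[A short proof of a discrete approximation theorem]{A short proof of a
discrete approximation theorem for the Willmore energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gladbach and Olbermann have shown that a bending energy for triangulated
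surfaces, built from the jumps of the normal across the edges,
$\Gamma$-converges to the Willmore energy. We give a shorter proof, in which
the lower and the upper bound are both derived from one identity for a triangle
and its circumcenter.
\end{abstract}

\maketitle

\section{Introduction}

In simulations of thin elastic shells, the shell is often replaced by a
polyhedral surface, and its bending energy by a sum over the edges that
penalizes the jump of the normal. One expects such a sum to approximate the
Willmore energy
\[
  W(S)=\int_S|Dn_S|^2\,\d\Hm^2
\]
of a surface $S$ with normal $n_S$. Whether it does depends on the weights
given to the edges.

\medskip

With equal weights, as in the model of Seung and Nelson \cite{SN}, the limit
retains the directions of the mesh; this was made precise by Schmidt and
Fraternali \cite{SF}. Weights that depend on the shape of the triangles were
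proposed by Grinspun, Hirani, Desbrun and Schr\"oder \cite{GHDS} and by Bobenko
\cite{B05}. In \cite{B08}, Bobenko compared discrete and smooth energies for a
special class of inscribed meshes, and identified curvature line nets as the
optimal ones. These works lead to the functional
\begin{equation}\label{eq:E}
  E(\cT)=\sum_{e=K\cap L}\frac{l_e}{d_e}\,|n(K)-n(L)|^2\,.
\end{equation}
Here $e$ runs through the edges of a triangulated surface $\cT$, $l_e$ is the
length of $e$, and $d_e$ is the distance between the circumcenters of the two
triangles $K,L$ that contain $e$. Gladbach and Olbermann \cite{GO} proved that
$E$ $\Gamma$-converges to $W$. The later paper \cite{DGO} covers more general
meshes, but for a different energy with additional unknowns on the edges. For
\eqref{eq:E} we know of no proof other than the one in \cite{GO}, and our aim
is to give a simpler one.

\medskip

We keep the setting of \cite{GO}. Fix a smooth, compact, oriented surface
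$M\subset\R^3$ without boundary, with normal $n_M$ and radius of injectivity
$\delta(M)$. We call $h\in W^{1,\infty}(M)$ \emph{admissible} if
$\|h\|_\infty\le\delta(M)/2$, and we write $M_h=\{x+h(x)n_M(x):x\in M\}$. For
admissible functions, $M_{h_j}\to M_h$ means that $(h_j)$ is bounded in
$W^{1,\infty}(M)$ and converges to $h$ in $W^{1,p}(M)$ for all $p<\infty$. We
set $W(M_h)=+\infty$ if $h\notin W^{2,2}(M)$. The remaining terms are explained
in Section \ref{sec:prelim}.

\begin{thm}[Gladbach--Olbermann]\label{thm:main}
Let $\zeta>0$.
\begin{itemize}
\item[(o)] Compactness: Suppose that the $h_j$ are admissible and bounded in
$W^{1,\infty}(M)$, and that $\cT_j=M_{h_j}$ are $\zeta$-regular triangulated
surfaces with $\size(\cT_j)\to0$ and $\limsup_jE(\cT_j)<\infty$. Then a
subsequence of $(\cT_j)$ converges to $M_h$ for some $h\in W^{2,2}(M)$.
\item[(i)] Lower bound: If $\cT_j=M_{h_j}$ are $\zeta$-regular Delaunay
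triangulated surfaces with $\size(\cT_j)\to0$ and $\cT_j\to M_h$, then
\[
  \liminf_{j\to\infty}E(\cT_j)\ge W(M_h)\,.
\]
\item[(ii)] Upper bound: For every admissible $h$ there are $\frac13$-regular
Delaunay triangulated surfaces $\cT_j=M_{h_j}$ with $\size(\cT_j)\to0$,
$\cT_j\to M_h$ and
\[
  \lim_{j\to\infty}E(\cT_j)=W(M_h)\,.
\]
\end{itemize}
\end{thm}

\begin{rem}\label{rem:main}
\begin{itemize}
\item[(i)] The condition $\size(\cT_j)\to0$ is tacit in
\cite[Theorem 1.1]{GO}; it enters the proof there as a hypothesis of
Proposition 3.3. Writing it out costs no generality: it holds automatically if
the limit is of class $W^{2,2}$, and without it (o) and (i) are false. See
Section \ref{sec:size}.
\item[(ii)] Our proof rests on a quadrature formula (Proposition
\ref{prop:quad}): with the weights $l_ed_e$, the edge directions of a Delaunay
surface integrate quadratic forms correctly in the limit. The lower bound
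follows from it by Stokes' theorem and the Cauchy--Schwarz inequality. This
replaces the local graph representations, the difference quotients, the count
of bad triangles along segments and the blow-up of \cite{GO}. The idea comes
from finite volume methods. For flat meshes, the identity
\eqref{eq:identity} and the testing of jumps against smooth functions can be
found in Eymard, Gallou\"et and Herbin \cite[Section 2]{EGH}.
\item[(iii)] For the upper bound we take from \cite{GO} the use of lattice
patches along the principal directions, and the comparison with planar Delaunay
triangulations in tangent planes. In \cite{GO} the lattices are sheared, their
energy is expanded for each type of edge, and the gaps between the patches are
protected against degeneracy by a separate construction. We use square lattices
and treat all vertices alike, by the perturbation method of Edelsbrunner et
al.\ \cite{Ed} and Boissonnat, Dyer and Ghosh \cite{BDG}. The energy is then
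read off from the quadrature formula. The explicit angle bound is obtained as
in Chew's planar meshes \cite{Ch}.
\item[(iv)] No result of \cite{GO} is assumed. Besides standard facts on
Sobolev and $BV$ functions, we only quote the existence of Delaunay
triangulations in the plane.
\end{itemize}
\end{rem}

\subsection*{Plan of the paper}
Section \ref{sec:prelim} contains the definitions and two lemmas on triangles.
The quadrature formula, compactness and the lower bound are the subject of
Section \ref{sec:lower}, and recovery sequences are built in Section
\ref{sec:upper}. Section \ref{sec:size}, which is not needed for the proof,
justifies Remark \ref{rem:main} (i).

\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{Notation}
Balls $B(x,r)\subset\R^3$ are open, and $|A|$ is the Frobenius norm of a matrix
$A$. The orthogonal projection onto the tangent plane of a surface or triangle
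$S$ is denoted by $P_S$. The constants $C,c>0$ may change from one occurrence
to the next, and $O(t)$ stands for a quantity of modulus at most $Ct$.

\subsection{Triangulated surfaces: Definitions}

\begin{defi}
\begin{itemize}
\item[(i)] A \textbf{triangle} $K$ is the convex hull of three non-collinear
points of $\R^3$. The circle through them has center $q(K)$ and radius $r(K)$,
and $B(q(K),r(K))$ is the \textbf{circumball} of $K$.
\item[(ii)] A \textbf{triangulated surface} $\cT$ is a finite set of triangles,
any two of which are disjoint or meet in a common vertex or edge, and whose
union (also called $\cT$) is a topological surface. The largest diameter of its
triangles is $\size(\cT)$.
\item[(iii)] $\cT$ is \textbf{$\zeta$-regular} if all its triangles have angles
at least $\zeta$ and diameter at least $\zeta\size(\cT)$. It is
\textbf{Delaunay} if none of its circumballs contains a vertex of $\cT$.
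\end{itemize}
\end{defi}

The surfaces in Theorem \ref{thm:main} are homeomorphic to $M$, and inherit its
orientation. So each triangle $K$ has an oriented unit normal $n(K)$, and each
edge $e$ belongs to exactly two triangles $K,L$. We write $m_e$ for the
midpoint of $e$, $\tau_e$ for its unit tangent, oriented as part of
$\partial K$, and $d_e=|q(K)-q(L)|$. If $d_e=0$, the corresponding term in
\eqref{eq:E} is $0$ when $n(K)=n(L)$, and $+\infty$ otherwise.

Let $\nu_{K,e}$ be the outer unit normal to $e$ within the plane of $K$. As
$q(K)$ lies on the perpendicular bisector of $e$, there is $s_{K,e}\in\R$ with
\begin{equation}\label{eq:s}
  m_e-q(K)=s_{K,e}\,\nu_{K,e}\,,\qquad |s_{K,e}|\le r(K)\,.
\end{equation}

\subsection{Triangulated surfaces: Two elementary lemmas}

Part (i) of the next lemma is a form of the cotangent formula \cite{PP}. For
the inequality $s_{K,e}+s_{L,e}\ge0$ behind part (ii), compare \cite{DZM}.

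\begin{lma}\label{lem:triangle}
\begin{itemize}
\item[(i)] Every triangle $K$ satisfies
\begin{equation}\label{eq:identity}
  \sum_{e\subset K}l_e\,s_{K,e}\;\tau_e\otimes\tau_e=\Hm^2(K)\,P_K\,.
\end{equation}
\item[(ii)] If $e=K\cap L$ is an edge of a Delaunay surface, then
\[
  \big|d_e-(s_{K,e}+s_{L,e})\big|\le r(L)\,|n(K)-n(L)|\,.
\]
\end{itemize}
\end{lma}

\begin{proof}
(i) The divergence theorem, applied to $z\mapsto z-q(K)$ in the plane of $K$,
gives
\[
  \Hm^2(K)P_K=\sum_{e\subset K}l_e\,(m_e-q(K))\otimes\nu_{K,e}
  =\sum_{e\subset K}l_e\,s_{K,e}\;\nu_{K,e}\otimes\nu_{K,e}\,.
\]
Now conjugate with the rotation of that plane by a right angle.

(ii) We drop the index $e$. By \eqref{eq:s}, the power of a point $z$ with
respect to the circumball of $K$ is
\[
  p_K(z):=|z-q(K)|^2-r(K)^2=|z-m|^2-\tfrac14l^2+2s_K\,(z-m)\cdot\nu_K\,.
\]
The vertex $b$ of $L$ opposite to $e$ satisfies $b-m\in-t\nu_L+\R\tau$ with
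$t>0$. Since $p_L(b)=0$, the Delaunay property yields
\[
  0\le p_K(b)-p_L(b)=2t\,(s_L-s_K\,\nu_K\cdot\nu_L)\,.
\]
Likewise $s_K-s_L\,\nu_K\cdot\nu_L\ge0$. Hence
$(s_K+s_L)(1-\nu_K\cdot\nu_L)\ge0$. The triangles do not overlap, so
$\nu_K\ne\nu_L$, and thus $s_K+s_L\ge0$. The claim now follows from
\[
  q(L)-q(K)=(s_K+s_L)\nu_K-s_L(\nu_K+\nu_L)\,,\qquad
  \nu_K+\nu_L=\tau\times(n(K)-n(L))\,.\qedhere
\]
\end{proof}

\begin{lma}\label{lem:stable}
There are universal constants $t_0,C>0$ with the following property. If a
triangle has sides at least $\frac12$ and circumradius at most $2$, and its
vertices are moved by at most $t\le t_0$, then they remain non-collinear, and
the circumcenter, the circumradius and the circumcircle (in the Hausdorff
distance) change by at most $Ct$.
\end{lma}

\begin{proof}
Such a triangle has diameter at most $4$ and area at least $\frac1{64}$. Up to
translations, the triples of vertices therefore form a compact subset of the
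open set of non-collinear triples, on which the center, the radius and the
normal of the circumcircle are smooth functions.
\end{proof}

\subsection{Graphs over $M$}

The \emph{radius of injectivity} $\delta(M)$ is the largest $\delta$ for which
$(x,t)\mapsto x+tn_M(x)$ is injective on $M\times(-\delta,\delta)$ and the
principal curvatures of $M$ have modulus at most $1/\delta$. The projection
$\pi(x+tn_M(x))=x$ is smooth near the compact set
\[
  \Omega=\{x+tn_M(x):x\in M,\ |t|\le\delta(M)/2\}\,.
\]
For admissible $h$, the map $\psi_h=\id+hn_M:M\to M_h$ is bi-Lipschitz, with
inverse $\pi$. Let $g_h$ be the pull-back of the Euclidean metric under
$\psi_h$, and let $N_h=n_{M_h}\circ\psi_h$. From
$D\psi_h\,v=(\id+hDn_M)v+(\nabla h\cdot v)n_M$ we get
\begin{equation}\label{eq:normal}
  N_h=\frac{n_M-(\id+hDn_M)^{-1}\nabla h}{|n_M-(\id+hDn_M)^{-1}\nabla h|}\,,
  \qquad
  \nabla h=(\id+hDn_M)\Big(n_M-\frac{N_h}{N_h\cdot n_M}\Big)\,,
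\end{equation}
where $N_h\cdot n_M\ge c(\|\nabla h\|_\infty)>0$. By the chain rule,
$h\in W^{2,2}(M)$ if and only if $N_h\in W^{1,2}(M;\R^3)$. In that case
$W(M_h)=\|\d N_h\|_{g_h}^2$, where $\|\cdot\|_{g_h}$ is the $L^2$ norm of
$\R^3$-valued one-forms on $(M,g_h)$. This norm is equivalent to the usual
$L^2$ norm.

Suppose that $\cT=M_h$ is a $\zeta$-regular triangulated surface of size $\e$.
With constants that depend only on $M$, $\zeta$ and a bound for
$\|\nabla h\|_\infty$, we have
\begin{equation}\label{eq:regular}
  r(K)\le C\e\,,\quad d_e\le C\e\,,\quad \Hm^2(K)\ge c\e^2\,,\quad
  \#\cT\le C\e^{-2}\,,\quad \sum_el_ed_e\le C\,.
\end{equation}
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:BV}
  \sum_{e=K\cap L}l_e\,|n(K)-n(L)|\le C\,E(\cT)^{1/2}\,.
\end{equation}

\section{Proof of compactness and lower bound}\label{sec:lower}

\begin{prop}[Quadrature formula]\label{prop:quad}
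Let $\cT_j=M_{h_j}$ be $\zeta$-regular Delaunay surfaces with
$\e_j=\size(\cT_j)\to0$, $\sup_jE(\cT_j)<\infty$ and $\cT_j\to S=M_h$. Then for
every continuous $F:\Omega\to\R^{3\times3}$,
\[
  \lim_{j\to\infty}\sum_{e\text{ edge of }\cT_j}
  d_e\int_e\tau_e\cdot F\tau_e\,\d\Hm^1=\int_S\tr(FP_S)\,\d\Hm^2\,.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:triangle} (ii) and \eqref{eq:BV}, replacing $d_e$ by
$s_{K,e}+s_{L,e}$ changes the sum by $O(\e_j)$. The new sum is
\[
  \sum_{K\in\cT_j}\sum_{e\subset K}s_{K,e}\int_e\tau_e\cdot F\tau_e\,\d\Hm^1\,.
\]
If $F$ were constant on $K$, the inner sum would equal
$\int_K\tr(FP_K)\,\d\Hm^2$ by \eqref{eq:identity}. Since $F$ is uniformly
continuous, it does so up to an error $o(\e_j^2)$, uniformly in $K$. There are
$O(\e_j^{-2})$ triangles, so the total is
$\int_{\cT_j}\tr(FP_{\cT_j})\,\d\Hm^2+o(1)$. By the area formula this converges
to the integral over $S$, because $\psi_{h_j}\to\psi_h$ uniformly and
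$D\psi_{h_j}\to D\psi_h$ boundedly and in measure.
\end{proof}

\begin{lma}\label{lem:stokes}
Let $\cT=M_h$ be a triangulated surface with $E(\cT)<\infty$. Let $\omega$ be a
smooth $\R^3$-valued one-form on $M$, and regard $\Phi=\pi^*\omega$ as a matrix
field $\Omega\to\R^{3\times3}$. Then
\begin{equation}\label{eq:dual}
  \Big|\int_MN_h\cdot\d\omega\Big|^2
  \le E(\cT)\,\sum_ed_e\int_e|\Phi\tau_e|^2\,\d\Hm^1\,.
\end{equation}
\end{lma}

\begin{proof}
We have $N_h=n(K)$ on $\pi(K)$. Stokes' theorem on each triangle gives
\[
  \int_MN_h\cdot\d\omega=\sum_Kn(K)\cdot\int_K\d(\pi^*\omega)
  =\sum_{e=K\cap L}(n(K)-n(L))\cdot\int_e\Phi\tau_e\,\d\Hm^1\,.
\]
Edges with $d_e=0$ do not contribute, as $E(\cT)<\infty$. Apply the
Cauchy--Schwarz inequality to the remaining ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (o)]
We may assume $\sup_jE(\cT_j)<\infty$. The maps $N_{h_j}$ are piecewise
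constant and jump along the curves $\pi(e)$, which have length at most $Cl_e$.
By \eqref{eq:BV} they are bounded in $BV(M;\R^3)$. Along a subsequence,
therefore, $N_{h_j}$ converges almost everywhere, and $h_j$ converges uniformly
to an admissible $h$. By \eqref{eq:normal}, the uniformly bounded gradients
$\nabla h_j$ converge almost everywhere as well. Hence $h_j\to h$ in
$W^{1,p}(M)$ for all $p<\infty$, and $N_{h_j}\to N_h$ in $L^1$.

For $\omega,\Phi$ as in Lemma \ref{lem:stokes} we have
$|\Phi|\le C|\omega|\circ\pi$. By \eqref{eq:regular} and $\size(\cT_j)\to0$,
\[
  \sum_ed_e\int_e|\Phi\tau_e|^2\,\d\Hm^1
  \le C\sum_{K\in\cT_j}\Hm^2(\pi(K))\max_{\pi(K)}|\omega|^2
  \longrightarrow C\|\omega\|_{L^2(M)}^2\,.
\]
So \eqref{eq:dual} yields $|\int_MN_h\cdot\d\omega|\le C\|\omega\|_{L^2(M)}$
for all smooth $\omega$. This means that $N_h\in W^{1,2}(M;\R^3)$, that is,
$h\in W^{2,2}(M)$.
\end{proof}

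\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Passing to a subsequence, we may assume that the energies are bounded and
converge to their lower limit $E_\infty$. By (o), $h\in W^{2,2}(M)$. We let
$j\to\infty$ in \eqref{eq:dual}, using Proposition \ref{prop:quad} with
$F=\Phi^T\Phi$, and integrate by parts:
\[
  \Big|\sum_{k=1}^3\int_M\d N_h^k\wedge\omega^k\Big|^2
  \le E_\infty\int_{M_h}|\Phi P_{M_h}|^2\,\d\Hm^2
  =E_\infty\|\omega\|_{g_h}^2\,.
\]
The last equality holds because $\psi_h^*\pi^*\omega=\omega$. By density, the
inequality between the outer terms extends to all $\omega\in L^2$. We choose
$\omega=*\,\d N_h$, with the Hodge star of $g_h$, and obtain
$W(M_h)^2\le E_\infty W(M_h)$.
\end{proof}

\section{Surface triangulations and upper bound}\label{sec:upper}

Until the last step of this section, $S=M_h$ with $h\in C^\infty(M)$ and
$\|h\|_\infty<\delta(M)/2$. Constants may depend on $M$ and $h$, but not on the
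parameters $\e,\theta,\gamma$ below. Let $\rho$ be the signed distance from
$S$, which is smooth near $S$, and put $\bar n=\nabla\rho$ and $A=D^2\rho$. On
$S$ we have $\bar n=n_S$ and $A=Dn_S\,P_S$.

\subsection{The local estimate}

An inscribed triangle with two sides close to principal directions has almost
the normal that $\bar n$ prescribes at its circumcenter.

\begin{lma}\label{lem:local}
Let $\e$ be small, and let $K$ be a triangle with vertices on $S$, sides at
least $\frac9{10}\e$ and $r(K)\le\frac54\e$. Write $q=q(K)$, and suppose
$n(K)\cdot\bar n(q)\ge0$. If $v_1,v_2$ are the vectors of two different sides,
then for all $\kappa_1,\kappa_2\in\R$
\[
  |n(K)-\bar n(q)|\le C\Big(\e^2+\sum_{k=1}^2|A(q)v_k-\kappa_kv_k|\Big)\,.
\]
In particular, $|n(K)-\bar n(q)|\le C\e$.
\end{lma}

\begin{proof}
Let $v_k=b-a$ with vertices $a,b$, and $m=\frac12(a+b)$. Taylor expansion at
$q$ gives
\[
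  0=\rho(b)-\rho(a)=\bar n(q)\cdot v_k+(m-q)\cdot A(q)v_k+O(\e^3)\,.
\]
Since $(m-q)\cdot v_k=0$, it follows that
$|\bar n(q)\cdot v_k|\le C\e|A(q)v_k-\kappa_kv_k|+C\e^3$. By the law of sines,
all angles of $K$ have sine at least $\frac9{25}$. Hence
\[
  |n(K)-\bar n(q)|\le2|P_K\bar n(q)|\le C\e^{-1}\sum_k|\bar n(q)\cdot v_k|\,.
  \qedhere
\]
\end{proof}

\subsection{Global triangulations}

We call a finite set $X\subset S$ \emph{$(\gamma,\e)$-generic} if no circle in
$\R^3$ of radius at most $2\e$ passes within distance $\gamma\e$ of four points
of $X$. It will be important that $\gamma$ is linear in $\theta$ in the next
lemma.

\begin{lma}\label{lem:perturb}
There is $c_0>0$ such that the following holds for all small $\e$ and all
$0<\theta\le\frac1{20}$. If $y_1,\dots,y_N\in S$ have mutual distances at least
$\e$, then there are $x_i\in S\cap B(y_i,\theta\e)$ such that
$\{x_1,\dots,x_N\}$ is $(c_0\theta,\e)$-generic.
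\end{lma}

\begin{proof}
We take $\e$ as the unit of length, put $\gamma=c_0\theta$, and choose the
$x_i$ in turn. Call a point of $S\cap B(y_i,\theta)$ forbidden if some circle
of radius at most $2$ passes within $\gamma$ of it and of three of
$x_1,\dots,x_{i-1}$. It suffices to find a point that is not forbidden.

The three points lie in $B(y_i,5)$, and the $x_k$ have mutual distances at
least $\frac9{10}$. So at most $C$ triples occur. For each of them, fix one
such circle $\Gamma$. By Lemma \ref{lem:stable}, every other circle for the
same triple lies within $C\gamma$ of $\Gamma$, provided $c_0$ is small. The arc
$\Gamma\cap B(y_i,2\theta)$ has length at most $C\theta$. Thus, for small
$c_0$, the points forbidden by this triple are covered by $C\theta/\gamma$
balls of radius $C\gamma$. Altogether the forbidden points have area at most
$C\theta\gamma=Cc_0\theta^2$, with $C$ independent of $c_0$, whereas
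$S\cap B(y_i,\theta)$ has area at least $\theta^2$. We take $c_0<1/C$.
\end{proof}

We recall a textbook fact \cite[Section 9.2]{dB}. For a finite, non-collinear
set $X'$ in a plane there is a triangulation $\cD$ of $\conv X'$ with vertex
set $X'$ whose open circumdiscs contain no point of $X'$. It includes every
triangle with vertices in $X'$ whose closed circumdisc contains no fourth point
of $X'$.

\begin{prop}\label{prop:mesh}
Let $0<\gamma<1$, and let $\e$ be small, depending on $M$, $h$ and $\gamma$.
Let $X\subset S$ be $(\gamma,\e)$-generic, with mutual distances at least
$\frac9{10}\e$, and suppose that every point of $S$ is within
$\frac{11}{10}\e$ of $X$. Let $\cT$ consist of all triangles $K$ with vertices
in $X$ and $r(K)\le\frac54\e$ whose circumball contains no point of $X$. Then:
\begin{itemize}
\item[(i)] $\cT$ is a $\frac13$-regular Delaunay triangulated surface with
$\size(\cT)\le\frac52\e$, and $d_e\ge\gamma\e/4$ for every edge $e$;
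\item[(ii)] $\cT=M_{\tilde h}$, where $\|\tilde h\|_\infty<\delta(M)/2$ and
$\|\tilde h-h\|_{W^{1,\infty}}\le C\e$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Again we take $\e$ as the unit of length. Fix $x\in S$, and denote by a
prime the orthogonal projection onto $H=x+T_xS$. In $B(x,20)$, the surface $S$
is a graph over $H$ with height and slope $O(\e)$. Let $\cD$ be the planar
triangulation of $X'=(X\cap B(x,20))'$ recalled above.

Every point of $H\cap B(x,15)$ is within $\frac{11}{10}$ of $X'$. If an open
half-plane, or an open disc of radius at least $\frac65$, in $H$ meets
$B(x,10)$, then it contains a disc of radius $\frac65$ centered in $B(x,15)$,
and hence a point of $X'$. Therefore $\cD$ covers $H\cap B(x,10)$, and its
triangles that meet $B(x,10)$ have circumradius less than $\frac65$.

We claim that for the convex hull $K$ of three points of $X\cap B(x,10)$,
\begin{equation}\label{eq:equiv}
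  K\in\cT\quad\Longleftrightarrow\quad K'\in\cD\,.
\end{equation}
Assume either side. By Lemma \ref{lem:stable}, the circumcenters and
circumradii of $K$ and $K'$ differ by $O(\e)$. So every further point
$p\in X\cap B(x,20)$ satisfies
\begin{equation}\label{eq:sign}
  |p-q(K)|-r(K)=\big(|p'-q(K')|-r(K')\big)+O(\e)\,.
\end{equation}
The circumcircle of $K'$ passes within $O(\e)$ of the vertices of $K$, so by
genericity its distance from $p$ is at least $\gamma$. Thus the bracket in
\eqref{eq:sign} has modulus at least $\gamma-C\e$, and it has the same sign as
the left-hand side. By assumption one of the two is nonnegative. Hence both are
at least $\gamma/2$. Since $r(K)\le\frac54$ in either case, and the circumball
of $K$ lies in $B(x,20)$, both sides of \eqref{eq:equiv} hold.

All triangles of $\cT$ or $\cD$ that meet $B(x,7)$ have diameter at most
$\frac52$, so \eqref{eq:equiv} applies to them. In $B(x,7)$, therefore, $\cT$
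coincides triangle by triangle with the graph of the piecewise affine function
on $\cD$ that interpolates $X$. As $x$ was arbitrary, $\cT$ is a triangulated
surface without boundary. It is Delaunay by definition. Its edges have lengths
in $[\frac9{10},\frac52]$ and its angles have sine at least $\frac9{25}$, so it
is $\frac13$-regular. It also follows that the graph just described has height
and slope $O(\e)$.

Finally let $e=K\cap L$, take for $x$ an endpoint of $e$, and let $p$ be the
vertex of $L$ opposite to $e$. Since $|p-q(L)|=|x-q(L)|$, we get
$\gamma/2\le|p-q(K)|-|x-q(K)|\le2d_e$.

(ii) We return to the original units. For small $\e$, $\cT$ lies in the
interior of $\Omega$. The smooth function $y+tn_M(y)\mapsto t-h(y)$ vanishes at
the vertices, so it is $O(\e^2)$ on $\cT$. Hence the segment
$\Omega\cap\pi^{-1}(y)$ can meet $\cT$ only within $C\e^2$ of $x=\psi_h(y)$. In
$B(x,7\e)$, $\cT$ is a graph over $x+T_xS$ with height $O(\e^2)$ and slope
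$O(\e)$. The segment crosses this plane in $x$, at an angle that is bounded
below uniformly in $y$. It therefore meets $\cT$ exactly once, and
transversally. So $\cT=M_{\tilde h}$ with $\tilde h=h+O(\e^2)$. The function
$\tilde h$ is continuous, as $\cT$ is compact, and smooth on each $\pi(K)$, so
it is Lipschitz. The slope bound gives $N_{\tilde h}=N_h+O(\e)$, and then
$\nabla\tilde h=\nabla h+O(\e)$ by \eqref{eq:normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
\emph{Step 1: The vertices.} Fix a small $\theta\in(0,\frac1{20}]$. By inner
regularity of $\Hm^2$ on $S$, there are finitely many disjoint, nonempty
compact sets $Z_i\subset S$ of diameter at most $\theta$ whose union $Z$
satisfies $\Hm^2(S\setminus Z)\le\theta^2$. Pick $z_i\in Z_i$ and orthonormal
principal directions $w_{i,1},w_{i,2}$ of $S$ at $z_i$. In $B(z_i,3\theta)$,
$S$ is a $C\theta$-Lipschitz graph over $z_i+T_{z_i}S$. For
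$\e\le\theta/10$, lift the square lattice
\[
  \Lambda_i=z_i+\tfrac43\e\,(\Z w_{i,1}+\Z w_{i,2})
\]
to this graph, and let $G_i$ be the set of lifted points within $6\e$ of
$Z_i$. Since $\frac43\cdot\frac1{\sqrt2}<1$ and $\theta$ is small, every point
of $S$ within $5\e$ of $Z_i$ has distance less than $\e$ from $G_i$.

For small $\e$, the points of $\bigcup_iG_i$ have mutual distances at least
$\e$. Extend this set to a maximal set $Y\subset S$ with the same property.
Then every point of $S$ is within $\e$ of $Y$, and every point of $Y$ within
$5\e$ of $Z_i$ belongs to $G_i$. We perturb $Y$ by Lemma \ref{lem:perturb} and
apply Proposition \ref{prop:mesh} with $\gamma=c_0\theta$. This gives
$\frac13$-regular Delaunay surfaces $\cT_\e$, with $\cT_\e\to S$ as $\e\to0$,
and
\begin{equation}\label{eq:weights}
  l_e/d_e\le C/\theta\qquad\text{for all edges }e\,.
\end{equation}

\emph{Step 2: The normals.} Put $\eta(K)=n(K)-\bar n(q(K))$. By Lemma
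\ref{lem:local}, $|\eta(K)|\le C\e$ for all $K\in\cT_\e$. In particular,
adjacent normals differ by $O(\e)$, and $E(\cT_\e)\le C/\theta$.

Suppose that $K$ has a vertex within $\e$ of some $Z_i$. Then all its vertices
are perturbations of points of $G_i$. The three corresponding points of
$\Lambda_i$ have mutual distances at most $(\frac52+2\theta)\e$, which is less
than twice the lattice spacing. So they are corners of one lattice square, and
$K$ has two sides $v_k=\frac43\e\,w_{i,k}+O(\theta\e)$, $k=1,2$. The $w_{i,k}$
are eigenvectors of $A(z_i)$, and $A(q(K))=A(z_i)+O(\theta)$. Lemma
\ref{lem:local}, with the corresponding eigenvalues, gives
$|\eta(K)|\le C\theta\e$.

For the vertices $x$ of the remaining triangles, the sets $S\cap B(x,\e/3)$ are
disjoint and contained in $S\setminus Z$. Each vertex belongs to at most $C$
triangles, so at most $C\theta^2\e^{-2}$ triangles remain. Adding the two
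contributions, we find $\sum_K|\eta(K)|^2\le C\theta^2$, and by
\eqref{eq:weights}
\begin{equation}\label{eq:error}
  \sum_{e=K\cap L}\frac{l_e}{d_e}\,|\eta(K)-\eta(L)|^2\le C\theta\,.
\end{equation}

\emph{Step 3: The energy.} For $z\in e=K\cap L$ we have
\[
  \bar n(q(K))-\bar n(q(L))=A(z)\big(q(K)-q(L)\big)+O(\e d_e)\,.
\]
The vector $q(K)-q(L)$ has length $d_e$ and is orthogonal to $\tau_e$ by
\eqref{eq:s}. Hence
\[
  \frac{l_e}{d_e}\,|\bar n(q(K))-\bar n(q(L))|^2
  \le d_e\int_e\big(|A|^2-|A\tau_e|^2+C\e\big)\,\d\Hm^1\,.
\]
We apply Proposition \ref{prop:quad} to a field $F$ that equals
$|A|^2\,\id-A^2$ near $S$. On $S$ we have
$\tr(FP_S)=2|A|^2-|A|^2=|Dn_S|^2$, so the sum of the right-hand sides over all
edges tends to $W(S)$. Together with \eqref{eq:error} and Minkowski's
inequality, this shows
\begin{equation}\label{eq:limsup}
  \limsup_{\e\to0}E(\cT_\e)^{1/2}\le W(S)^{1/2}+C\theta^{1/2}\,.
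\end{equation}

\emph{Step 4: General $h$.} Let $h$ be admissible. Mollifying $(1-\frac1j)h$ in
charts, we obtain $f_j\in C^\infty(M)$ with $\|f_j\|_\infty<\delta(M)/2$ and
$M_{f_j}\to M_h$. If $h\in W^{2,2}(M)$, we may also arrange that $f_j\to h$ in
$W^{2,2}(M)$. Then $W(M_{f_j})\to W(M_h)$ by \eqref{eq:normal}, the chain rule
and dominated convergence. We apply Steps 1--3 to $S=M_{f_j}$, choosing first
$\theta$ and then $\e$ small. By \eqref{eq:limsup} and Proposition
\ref{prop:mesh}, we find $\frac13$-regular Delaunay surfaces $\cT_j=M_{h_j}$
with
\[
  \size(\cT_j)+\|h_j-f_j\|_{W^{1,\infty}}\le\tfrac1j\,,\qquad
  E(\cT_j)\le W(M_{f_j})+\tfrac1j\,.
\]
Thus $\cT_j\to M_h$ and $\limsup_jE(\cT_j)\le W(M_h)$, the latter being trivial
if $h\notin W^{2,2}(M)$. By part (i) of the theorem, $E(\cT_j)\to W(M_h)$.
\end{proof}

\section{Necessity of vanishing mesh size}\label{sec:size}

\begin{prop}\label{prop:size}
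If $\zeta$-regular triangulated surfaces $\cT_j=M_{h_j}$ converge to $M_h$ with
$h\in W^{2,2}(M)$, then $\size(\cT_j)\to0$.
\end{prop}

\begin{proof}
Otherwise, by \eqref{eq:regular}, the number of triangles is constant along a
subsequence, and we may assume that all vertices converge. Then $M_h$ is a
finite union of possibly degenerate triangles, so $N_h$ takes finitely many
values outside a null set. Being in $W^{1,2}$, it is locally constant. Each
component of the closed surface $M_h$ then lies in a plane, which is
impossible.
\end{proof}

So whenever $W(M_h)<\infty$, the lower bound holds without any assumption on
the size. On the other hand, let $\cT=M_h$ be a single $\frac13$-regular
Delaunay surface of finite energy, as constructed in Section \ref{sec:upper}.
The constant sequence $\cT_j=\cT$ satisfies all hypotheses of Theorem
\ref{thm:main} (o) and (i) except $\size(\cT_j)\to0$. By Proposition
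\ref{prop:size}, $h\notin W^{2,2}(M)$, and both conclusions fail. What remains
true in (o) is the existence of a convergent subsequence, whose proof did not
use the assumption on the size.

\end{document}
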